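# A short proof of the Hartz–Tornes rigidity theorem for weighted composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz and Tornes proved that a unitarily invariant Hilbert function space on the ball of $\mathbb C^d$ has only trivial co-isometric weighted composition operators, unless its kernel is $(1-\langle z,w\rangle)^{-\gamma}$. We give a one-page proof. It takes a logarithmic derivative of the kernel identity, compares Taylor coefficients, and applies the one-variable Schwarz–Pick inequality. We also settle the two problems that Hartz and Tornes left open for $d=\infty$.

## 1. Introduction

Let $\mathbb B_d$ be the open unit ball of $\mathbb C^d$, where $\mathbb C^\infty$ means $\ell^2$, and let $\mathbb D=\mathbb B_1$. Inner products are linear in the first variable. A *unitarily invariant space* is a reproducing kernel Hilbert space $\mathcal H$ on $\mathbb B_d$ with kernel

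$$K(z,w)=h(\langle z,w\rangle),\qquad h(t)=\sum_{n\ge0}a_nt^n\quad(t\in\mathbb D),$$

where $a_0=1$, $a_1>0$ and all $a_n\ge0$. For $\gamma>0$, the space with $h(t)=(1-t)^{-\gamma}$ is denoted by $\mathcal H_\gamma$. Given arbitrary maps $\delta:\mathbb B_d\to\mathbb C$ and $\phi:\mathbb B_d\to\mathbb B_d$, put

$$Wf=\delta\cdot(f\circ\phi).$$

The following is the main theorem of Hartz and Tornes [HT, Theorem 1.2].

**Theorem A.** *Let $d<\infty$, and let $\mathcal H$ be a unitarily invariant space with $\mathcal H\ne\mathcal H_\gamma$ for all $\gamma>0$. The following are equivalent:*

- *(i) $W$ is a unitary operator on $\mathcal H$;*
- *(ii) $W$ is a co-isometry on $\mathcal H$;*
- *(iii) $\phi$ is a unitary linear map and $\delta$ is a unimodular constant.*

### Previous work

Le [Le] described the unitary and co-isometric weighted composition operators on $\mathcal H_\gamma$. On these spaces every automorphism of the ball occurs as a symbol $\phi$. Martín, Mas and Vukotić [MMV] treated $d=1$, using factorization in the Hardy space.

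The only earlier proof of Theorem A in all dimensions that I know is the one in [HT]. It has four main parts.

1. Bounded kernels are handled by extension to the closed ball and the maximum principle.
2. For unbounded kernels, $\phi$ is shown to be an automorphism. This uses the openness of injective holomorphic maps, an analysis of the boundary of $\phi(\mathbb B_d)$, and a removable singularity argument at the zeros of $K$.
3. The unitary group is a maximal subsemigroup of $\operatorname{Aut}(\mathbb B_d)$ [H, Proposition 9.9]. So if one non-unitary automorphism occurs as a symbol, then all do.
4. The kernels for which all automorphisms occur are identified by [H, Proposition 4.3].

More recently, Masuda [Ma] classified weighted Hardy spaces up to isomorphisms given by weighted composition, and Dahlin and Nyberg [DN] studied the co-isometry problem on the polydisc. I have seen only parts of these two preprints, and use nothing from them.

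### What is new

The proof in Section 2 needs none of the four parts above. It uses no automorphisms of $\mathbb B_d$ and no boundary behaviour. It treats bounded and unbounded kernels together, and the zeros of $K$ play no role.

Section 3 is a supplement and is not needed for Theorem A. It proves the following.

**Theorem B.** *Let $d=\infty$.*

- *(a) The equivalence of (i) and (iii) holds for every unitarily invariant space other than the spaces $\mathcal H_\gamma$.*
- *(b) For $h(t)=\exp(t/(1-t))$ there is a co-isometry $W$ whose symbol $\phi$ is not a linear isometry followed by an automorphism of $\mathbb B_\infty$.*

Part (a) was proved in [HT, Theorem 1.3] under the extra assumption that $K$ is bounded or $\phi$ is an automorphism, and the general case was left open there. Part (b) answers [HT, Question 5.6] in the negative.

### Origin of the ideas

Differentiating $\log K$ is classical in the work of Bergman, Calabi [C], and Cowen and Douglas [CD]. The vector field $X$ below is, up to a factor $i$, the pullback under $\phi$ of the generator of the rotations. Its use can be seen as a local, infinitesimal form of the "disc trick" of [DRS]. The pairing of its constant and quadratic terms is familiar from the theory of circular domains [KU].

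### Standard facts

We have $K(z,w)=\langle\Phi(z),\Phi(w)\rangle$ with $\Phi(z)=\bigoplus_n\sqrt{a_n}\,z^{\otimes n}$. Hence $\mathcal H$ consists of the functions $\langle\Phi(\cdot),F\rangle$ with $F\in\bigoplus_n(\mathbb C^d)^{\otimes n}$. These functions are holomorphic. They include the constants and the linear forms $\langle\cdot,\eta\rangle$. More generally, they include every product of $n$ such forms whenever $a_n>0$. We write $K_w=K(\cdot,w)$.

## 2. Proof of Theorem A

**Step 1: the kernel identity.** If $W$ is bounded, then $W^*K_w=\overline{\delta(w)}K_{\phi(w)}$. So a co-isometry satisfies

$$h(\langle z,w\rangle)=\delta(z)\overline{\delta(w)}\,h(\langle\phi(z),\phi(w)\rangle).\tag{1}$$

Conversely, if (1) holds, then $K_w\mapsto\overline{\delta(w)}K_{\phi(w)}$ extends to an isometry whose adjoint is $W$. Under (iii), identity (1) holds and $W$ is injective. Thus (iii) implies (i), which trivially implies (ii).

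Now assume (ii). Taking $z=w$ in (1) shows that $\delta$ has no zeros. Since $\delta=W1$ and $\delta\,\langle\phi,\eta\rangle=W\langle\cdot,\eta\rangle$ lie in $\mathcal H$, both $\delta$ and $\phi$ are holomorphic. Put

$$a=\phi(0),\qquad r=\|a\|,\qquad A=\phi'(0).$$

**Step 2: if $a=0$, then (iii) holds.** Taking $w=0$ in (1) gives $\delta(z)\overline{\delta(0)}=1$, so $\delta$ is a unimodular constant. Since $h$ is injective near $0$, (1) now gives $\langle\phi(z),\phi(w)\rangle=\langle z,w\rangle$ for small $z,w$. By the identity theorem this holds for all $z,w$. Hence $\sum c_jz_j\mapsto\sum c_j\phi(z_j)$ is a well-defined linear isometry extending $\phi$. It is unitary because $d<\infty$.

It remains to show that $a\ne0$ forces $\mathcal H=\mathcal H_{a_1}$. Let

$$u=h'/h,\qquad u(t)=\sum_{n\ge0}u_nt^n\ \text{ near }0.$$

The function $u$ is meromorphic on $\mathbb D$, and finite and positive on $[0,1)$. It satisfies $u(\bar t)=\overline{u(t)}$ and $u_0=a_1$.

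**Step 3: if $a\neq0$, then $(u_n)$ is a geometric sequence.** Take the logarithmic derivative of (1) with respect to $z$ in a direction $\xi$. For small $z,w$ this gives

$$u(\langle z,w\rangle)\langle\xi,w\rangle-\frac{\delta'(z)\xi}{\delta(z)}
=u(\langle\phi(z),\phi(w)\rangle)\,\langle\phi'(z)\xi,\phi(w)\rangle.\tag{2}$$

Put $z=0$ and $w=t\xi$ with $t$ real, and differentiate at $t=0$:

$$a_1\|\xi\|^2=u(r^2)\|A\xi\|^2+u'(r^2)\,|\langle A\xi,a\rangle|^2.\tag{3}$$

So $A$ is injective, hence invertible. Therefore

$$X(z)=\phi'(z)^{-1}\phi(z)$$

is holomorphic near $0$, and $X(0)=A^{-1}a\ne0$. Let $v=X(0)/\|X(0)\|$ and expand $\langle X(sv),v\rangle=\sum_k x_ks^k$. Then $x_0>0$ and $X(0)=x_0v$.

In (2), take $z=sv$, $w=tv$ and $\xi=X(sv)$, with $s,t$ small and real. We obtain

$$\sum_{m,k\ge0}u_mx_k\,s^{m+k}t^{m+1}-p(s)
=u(\langle\phi(sv),\phi(tv)\rangle)\,\langle\phi(sv),\phi(tv)\rangle,$$

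where $p$ is a power series in $s$ alone. Interchanging $s$ and $t$ conjugates the right side. So on the left, the coefficients of $s^nt^{n+1}$ and $s^{n+1}t^n$ are complex conjugates:

$$u_nx_0=u_{n-1}\overline{x_2}\qquad(n\ge1).$$

Thus $u_n=a_1c^n$, where $c=\overline{x_2}/x_0=u_1/a_1$ is real. By the identity theorem,

$$u(t)=\frac{a_1}{1-ct}\qquad(t\in\mathbb D).\tag{4}$$

**Step 4: $c=1$.** Since $u$ has no pole in $[0,1)$, we have $c\le1$. Take $\xi=x_0v$ in (3), so that $A\xi=a$. By (4),

$$a_1x_0^2=r^2u(r^2)+r^4u'(r^2)=\frac{a_1r^2}{(1-cr^2)^2},$$

so $r/x_0=1-cr^2$. The function $f(\lambda)=\langle\phi(\lambda v),a/r\rangle$ maps $\mathbb D$ into $\mathbb D$, with $f(0)=r$ and $f'(0)=r/x_0$. The Schwarz–Pick inequality $|f'(0)|\le1-|f(0)|^2$ therefore reads

$$1-cr^2\le1-r^2.$$

Hence $c=1$. Now (4) and $h(0)=1$ give $h(t)=(1-t)^{-a_1}$, contrary to hypothesis. So $a=0$, and Step 2 gives (iii). $\qquad\blacksquare$

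## 3. Infinite dimension: proof of Theorem B

Let $d=\infty$. Step 1 is unchanged, because a bounded, weakly holomorphic map from the ball to a Hilbert space is holomorphic and has Fréchet derivatives of all orders [Mu]. Formulas (2) and (3) also remain valid. So does Step 2, apart from its last sentence. However, $A$ need not be onto, so $X$ need not exist. We use the injectivity of $W$ instead.

### Proof of (a)

Step 1 shows that (iii) implies (i). Suppose that $W$ is unitary. Injectivity of $W$ and the identity theorem give:

> $(*)$ If $f\in\mathcal H$ and $f\circ\phi$ vanishes near $0$, then $f=0$.

If $a=0$, then by Step 2, $\delta$ is a unimodular constant and $\phi$ is a linear isometry. Applying $(*)$ to linear forms shows that this isometry is onto, so (iii) holds.

Suppose that $a\ne0$. We show that $\mathcal H=\mathcal H_{a_1}$.

**Two special directions.** Let $L$ be a branch of $\log\delta$ near $0$. Choose linearly independent unit vectors $\xi_1,\xi_2$ with

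$$L'(0)\xi_j=0,\qquad L''(0)(\xi_1,\xi_j)=0\qquad(j=1,2).$$

The vector $\xi_1$ exists because a complex quadratic form has a nontrivial zero on any two-dimensional subspace of $\ker L'(0)$. The vector $\xi_2$ is then subject to only two linear conditions. Define conjugate-linear forms

$$\alpha_j(y)=\langle A\xi_j,y\rangle,\qquad \beta_j(y)=\langle\phi''(0)(\xi_1,\xi_j),y\rangle.$$

By (3), $A$ is injective, so $\alpha_1$ and $\alpha_2$ are linearly independent.

For small $w$, write $y=\phi(w)$ and $\tau=\langle a,y\rangle$. Then $\tau$ is near $r^2$, so $u(\tau)$ is finite and nonzero. In (2), take $\xi=\xi_j$ and $z=s\xi_1$. Comparing values and first derivatives at $s=0$ gives

$$a_1\langle\xi_j,w\rangle=u(\tau)\alpha_j(y),\tag{5}$$

$$u'(0)\langle\xi_1,w\rangle\langle\xi_j,w\rangle=u'(\tau)\alpha_1(y)\alpha_j(y)+u(\tau)\beta_j(y).$$

Put $\kappa=u'(0)/a_1^2$ and $R=\kappa u^2-u'$. Substituting (5) into the second equation yields

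$$u(\tau)\beta_j(y)=R(\tau)\,\alpha_1(y)\alpha_j(y)\qquad(j=1,2).\tag{6}$$

**The function $R$ vanishes identically.** If $h(t)=1+a_1t$, this is clear, since then $u'=-u^2$. Otherwise $a_n>0$ for some $n\ge2$. The complex conjugate of

$$\alpha_1^{\,n-2}\,(\beta_1\alpha_2-\beta_2\alpha_1)$$

then lies in $\mathcal H$, and by (6) it vanishes at $\phi(w)$ for small $w$. By $(*)$ it is zero, so $\beta_1\alpha_2=\beta_2\alpha_1$ identically. Since $\alpha_2$ restricts to a nonzero form on $\ker\alpha_1$, the form $\beta_1$ vanishes on $\ker\alpha_1$. Thus $\beta_1=k\alpha_1$ for a constant $k$.

By (5), $\alpha_1(\phi(w))$ vanishes, for small $w$, exactly when $w\perp\xi_1$. By continuity we may therefore cancel this factor in (6) with $j=1$:

$$k\,u(\tau)=R(\tau)\,\alpha_1(\phi(w)).$$

Setting $w=0$ gives $k=0$. Cancelling once more gives $R(\tau)=0$ for all small $w$.

The holomorphic function $\bar\tau=\langle\phi(w),a\rangle$ is not constant near $0$, by $(*)$ applied to $\langle\cdot,a\rangle-r^2$. So the values of $\tau$ fill an open set, and $R\equiv0$.

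**Conclusion.** We now have $(1/u)'=-\kappa$. This is (4) with the real constant $c=\kappa a_1$, and $c\le1$ as before. Setting $w=0$ in (5) gives $\langle A\xi_1,a\rangle=0$, so (3) gives $\|A\xi_1\|^2=1-cr^2$. Parseval's identity for the map

$$\mathbb D\to\mathbb B_\infty,\qquad \lambda\mapsto\phi(\lambda\xi_1)=a+\lambda A\xi_1+\cdots,$$

shows that $r^2+\|A\xi_1\|^2\le1$, that is, $c\ge1$. Hence $c=1$ and $\mathcal H=\mathcal H_{a_1}$, contrary to hypothesis. $\qquad\blacksquare$

### Proof of (b)

The function $h(t)=\exp(t/(1-t))$ has positive Taylor coefficients, with $a_0=a_1=1$. It is unbounded on $[0,1)$ and is not of the form $(1-t)^{-\gamma}$. It satisfies

$$h\Big(\frac1{2-t}\Big)=\exp\Big(\frac1{1-t}\Big)=e\,h(t).\tag{7}$$

(The logarithm of (7) is the classical equation for the stationary measure of the critical geometric branching process; see [Har, Chapter I].)

Identify $\bigoplus_{n\ge0}(\ell^2)^{\otimes n}$ unitarily with $\ell^2$. Using tensor powers, as in [HT, Remark 5.7], define

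$$\phi(z)=\bigoplus_{n\ge0}2^{-(n+1)/2}z^{\otimes n},\qquad \delta\equiv e^{-1/2}.$$

Then $\langle\phi(z),\phi(w)\rangle=1/(2-\langle z,w\rangle)$, so $\phi$ maps $\mathbb B_\infty$ into itself. By (7), identity (1) holds. Hence $W$ is a co-isometry.

Every automorphism of $\mathbb B_\infty$ is an affine map divided by a scalar affine function (see [HT, Section 2.2]). A linear isometry followed by an automorphism therefore sends each disc $\mathbb Dv$, with $\|v\|=1$, into a subspace of dimension at most two. But the Taylor coefficients of $\lambda\mapsto\phi(\lambda v)$ are nonzero and mutually orthogonal, so $\phi(\mathbb Dv)$ spans an infinite-dimensional space. Thus $\phi$ is not of that form. $\qquad\blacksquare$
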